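# Sharp rates in the stationary inviscid limit to shear flows in channels of arbitrary length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study steady, unforced Navier–Stokes flows with viscosity $\varepsilon$ near a shear flow $(\mu(y),0)$ in a channel of any finite length. For every nondegenerate positive $C^3$ profile we solve the problem with prescribed inflow velocity and outflow stress. The solution is locally unique and converges uniformly to the shear flow. For non-quadratic $C^4$ profiles the exact rate is $\varepsilon$ if $\mu'''$ vanishes at every wall at rest, and $\varepsilon\log(1/\varepsilon)$ otherwise. No choice of inflow and outflow conditions does better. We also construct solutions near profiles that change sign, and deduce that every continuous shear flow is a uniform inviscid limit.

## 1. Introduction

Let $\Omega=(0,L)\times(0,2)$, $U=(\mu(y),0)$ and $Z=\{y\in[0,2]:\mu(y)=0\}$. Consider
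$$
u\cdot\nabla u+\nabla P=\varepsilon\Delta u,\quad \operatorname{div}u=0\ \text{ in }\Omega,\qquad u=U\ \text{ on }\{y=0,2\}. \tag{1.1}
$$
A *solution* is a weak solution $u\in H^1\cap L^\infty(\Omega)$. We call $\mu$ *nondegenerate* if $\mu'\neq0$ on $Z$. Put $\Lambda=\log(1/\varepsilon)$.

### Previous results

Iyer and Zhou [1] constructed solutions with $\|u-U\|_\infty\lesssim\varepsilon\|\mu'''/\mu\|_{W^{100,\infty}}$. Their profile is smooth and nondegenerate, with $\mu(0)=0$ and
$$\mu^{(j)}(0)=\mu^{(j)}(2)=0\qquad(2\le j\le N_0)$$
for a large $N_0$. Their proof requires $\mu>0$ in $(0,2)$ and $L\ll1$. They impose Dirichlet inflow and stress-free outflow conditions on the remainder of a boundary layer expansion.

Jiang and Zhou [2] obtained strong solutions with other side conditions, again for $L\ll1$. Without a force, they prove the rate $\varepsilon^{7/8}$ when $\mu$ is $O(\varepsilon^{3/8+})$-close in $C^4$ to a Poiseuille–Couette profile, and the rate $\varepsilon$ when $\|\mu''/\mu\|_\infty$ and $\|\mu'''/\mu\|_{C^k}$ are small. For general positive profiles they need an external force.

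There are several results in neighbouring settings. Guo and Yang [3] construct steady states near symmetric profiles under an $\varepsilon$-Navier condition, in short channels or, assuming concavity, in long ones. Gao and Zhang [4] justify Prandtl expansions for arbitrary $L$ when the layer profile is concave. Jia and Tao [5] treat an affine shear with an interior zero in a periodic channel. Gui, Xie and Xu [6] show that the only regular limits in $L^\infty_{\rm loc}\cap H^1_{\rm loc}$ of $x$-periodic solutions are shear flows with $\mu'''\equiv0$.

### New results

Throughout, $L>0$ is arbitrary and fixed. We first prescribe the velocity of $U$ at the inflow and its stress at the outflow:
$$
u=U\ \text{ on }\{x=0\},\qquad P=2\varepsilon\partial_xu_1,\quad \partial_yu_1+\partial_xu_2=\mu'\ \text{ on }\{x=L\}. \tag{1.2}
$$
These are the side conditions of [1], imposed directly on $u-U$. Their weak form is (2.1) below.

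**Theorem 1.** *Let $\mu\in C^3[0,2]$ be nondegenerate and positive in $(0,2)$. There are $c,C,\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$, problem (1.1)–(1.2) has exactly one solution with $\|u-U\|_\infty\le c\varepsilon^{4/5}$. It satisfies*
$$
\|u-U\|_\infty\le C\varepsilon\kappa,\qquad \kappa:=\|\mu'''\|_\infty+\int_0^2\frac{|\mu'''|}{\mu+\varepsilon^{1/3}}\,dy .
$$
*The constants depend only on $L$ and on a number $K$ such that $\|\mu\|_{C^3}\le K$ and $\mu\ge d/K$, where $d=\min(1,\operatorname{dist}(y,Z))$.*

We always have $\kappa\lesssim\Lambda$, and $\kappa\lesssim\|\mu'''/\mu\|_\infty$ when this norm is finite. Thus the estimate of [1] holds for every $L$, with $L^\infty$ in place of $W^{100,\infty}$ and with no vanishing condition on $\mu''$.

The next theorem allows reversed flow.

**Theorem 2.** *Let $\mu\in C^4[0,2]$ be nondegenerate, with any number of sign changes. For small $\varepsilon$, (1.1) has a solution with*
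$$\|u-U\|_\infty\le C\varepsilon\Lambda,\qquad \|u-U\|_{H^1}\le C\varepsilon^{1/3}\Lambda .$$
*The first bound improves to $C\varepsilon$ if*
$$\mu'''=0\text{ on }Z,\qquad \mu''=0\text{ on }Z\cap(0,2). \tag{1.3}$$

Here the data on $x=0,L$ come out of the construction, and uniqueness is not asserted.

**Theorem 3.** *Let $\mu\in C^3[0,2]$ be nondegenerate, with $\mu'''\not\equiv0$. There is $c>0$ such that, for small $\varepsilon$, every solution of (1.1) satisfies $\|u-U\|_\infty\ge c\varepsilon$. Suppose in addition that $\mu'''(z)\ne0$ at some $z\in Z$ with $z\in\{0,2\}$ or $\mu''(z)=0$. Then $\|u-U\|_\infty\ge c\varepsilon\Lambda$.*

Combining these theorems gives the exact rate.

**Corollary 4.** *Let $\mu\in C^4[0,2]$ be nondegenerate, with $\mu''=0$ at its interior zeros, if there are any. As $\varepsilon\to0$,*
$$
\inf_{u\text{ solves }(1.1)}\|u-U\|_\infty\asymp
\begin{cases}0&\text{if }\mu'''\equiv0,\\ \varepsilon&\text{if }\mu'''\not\equiv0\text{ and }\mu'''=0\text{ on }Z,\\ \varepsilon\log(1/\varepsilon)&\text{otherwise.}\end{cases}
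$$
*If $\mu>0$ in $(0,2)$, the solution of Theorem 1 attains this rate.*

For example, the rate for $\mu=\sin(k\pi y/2)$ is exactly $\varepsilon\log(1/\varepsilon)$ for each integer $k\geq1$. In particular, the $O(\varepsilon)$ bound of [1] is false for general profiles.

**Corollary 5.** *For every $\mu\in C[0,2]$ there are solutions $u^\varepsilon$ of (1.1) that converge uniformly to $U$ as $\varepsilon\to0$.*

So the rigidity found in [6] has no counterpart in a finite channel with open ends.

### Methods and notation

Theorem 1 builds on the positivity estimates of Guo–Nguyen [7] and of [1]. We introduce a weight comparable to $(\mu+\varepsilon^{1/3})^{-1/2}$, which gives coercivity for all $L$. One-sided difference quotients, in the spirit of Savaré [8], make corner regularity unnecessary and gain a fractional derivative.

For Theorem 2 we modify the equation outside $\Omega$ so that only high frequencies occur. At those frequencies we solve a slip problem and add Airy correctors, following the scheme of [9]; see also [10, 11].

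We write $\|\cdot\|$ for the $L^2$ norm and $\nabla^\perp=(\partial_y,-\partial_x)$. If $f\in H^2\cap H^1_0(0,2)$, $\alpha>0$ and $w=f''-\alpha^2f$, the Green function and integration by parts give
$$
\|f'\|_\infty+\alpha\|f\|_\infty\lesssim\|w\|_1,\qquad \|f''\|^2+2\alpha^2\|f'\|^2+\alpha^4\|f\|^2=\|w\|^2. \tag{1.4}
$$

## 2. Proof of Theorem 1

Constants in this section depend only on $L$ and $K$. Note that $\mu\asymp d$, and that $|\mu'|\gtrsim1$ where $\mu$ is small. Let $\Gamma=\partial\Omega\setminus\{x=L\}$ and
$$V=\{\psi\in H^2(\Omega):\psi=0,\ \nabla\psi=0\text{ on }\Gamma\}.$$
Define $D\psi=(2\psi_{xy},\psi_{yy}-\psi_{xx})$ and
$$
Q(q,\phi)=\int\big(\mu\nabla q\cdot\nabla\phi-\mu'q\phi_y\big),\qquad B(\psi,\phi)=\varepsilon\int D\psi\cdot D\phi+Q(\psi_x,\phi).
$$
Write $u=U+\nabla^\perp\psi$ and test the stress form of (1.1) with $\nabla^\perp\phi$. Problem (1.1)–(1.2) becomes: find $\psi\in V$ with $\nabla\psi\in L^\infty$ such that
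$$
B(\psi,\phi)=-\varepsilon\int\mu'''\phi-\int(\nabla^\perp\psi\cdot\nabla\nabla^\perp\psi)\cdot\nabla^\perp\phi\qquad(\phi\in V). \tag{2.1}
$$

### 2.1. The weight

Fix a smooth convex function $S$ with $S=3/2$ on $[0,1]$ and $S(t)=t$ for $t\ge2$. Then $S(t)\geq t$ and $0\le tS'\le S$. For small $\theta,\eta>0$ put
$$m=\eta S(\mu/\eta)\asymp\mu+\eta,\qquad a=(m+\theta\sqrt m)^{-1}.$$
Once $\theta$ is fixed, we have, uniformly in $\eta$,
$$
a\asymp m^{-1/2},\qquad |a'|\lesssim a/m,\qquad |a''|\lesssim a/m^2,\qquad a'=0\text{ where }\mu\le\eta. \tag{2.2}
$$
Set
$$\|f\|_a=\|\sqrt a f\|,\qquad \|q\|_*^2=\|\sqrt\mu\,\nabla q\|_a^2+\|q/\sqrt m\|_a^2 .$$

**Lemma 6.** *One can fix $\theta>0$ so that $Q(q,aq)\gtrsim\|q\|_*^2$ for all small $\eta$ and all $q\in H^1(\Omega)$ vanishing on $\Gamma$.*

*Proof.* Let $g=aq$ and $[g]^2=\int(\mu\sqrt m\,|\nabla g|^2+g^2/\sqrt m)$. We use Hardy's inequality $\int_0^\infty f^2\le4\int_0^\infty y^2f'^2$ with cutoffs near $Z$. Together with Poincaré's inequality in $x$, it gives
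$$
\|g\|^2\lesssim\int\mu^2|\nabla g|^2,\qquad \int_{\mu<2\eta}g^2\lesssim\int_{\mu<4\eta}\mu^2g_y^2+\int_{2\eta<\mu<4\eta}g^2. \tag{2.3}
$$
For a weight $k(y)$,
$$Q(kg,g)=\int\mu k|\nabla g|^2+\int(\mu k'-\mu'k)gg_y .$$

First take $k=m$. The function $(\mu m'-\mu'm)'$ is bounded and supported in $\{\mu\le2\eta\}$. Integration by parts and (2.3) give
$$Q(mg,g)\ge c\|g\|^2-C\sqrt\eta\,[g]^2 .$$

Next take $k=\sqrt m$. From $0\le tS'\le S$ we get $0\le\mu k'^2/k\le\mu'k'/2$. Apply Young's inequality to $\mu k'gg_y$ and integrate $-\mu'kgg_y$ by parts. This gives
$$Q(kg,g)\ge\int\Big(\tfrac12\mu k|\nabla g|^2+\tfrac14\mu'k'g^2-Cg^2\Big).$$
On $\{\mu\ge2\eta\}$ we have $\mu'k'=\mu'^2/(2\sqrt m)\ge c/\sqrt m-C$. The second inequality in (2.3), multiplied by $\eta^{-1/2}$, controls the remaining region. Hence
$$Q(\sqrt m\,g,g)\ge c[g]^2-C\|g\|^2 .$$

Now $Q(q,aq)=Q(mg,g)+\theta Q(\sqrt m\,g,g)$. Choosing first $\theta$ and then $\eta$ small gives $Q(q,aq)\gtrsim[g]^2$. Finally, $[g]\gtrsim\|q\|_*$ by (2.2). ∎

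**Lemma 7.** *For $\psi\in V$, $f\in H^1_0(0,2)$ and $0<\tau\le1$, uniformly in small $\eta$,*
$$\|\nabla^2\psi\|_a\lesssim\|D\psi\|_a, \tag{2.4}$$
$$\|\sqrt m f\|_a\lesssim\tau^{-1/2}\|\sqrt\mu f\|_a+\tau\eta^{3/2}\|f'\|_a, \tag{2.5}$$
$$\eta^{3/4}\|f\|_\infty\lesssim\tau^{-1}\|\sqrt\mu f\|_a+\tau^{1/2}\eta^{3/2}\|f'\|_a. \tag{2.6}$$

*Proof.* Korn's inequality for fields vanishing on one side of a rectangle, applied to $\nabla^\perp\psi$, gives the unweighted version of (2.4) on $\Omega$. It also gives it on $\{d<t\}$, uniformly for $t\le t_0=\min(L,1)/2$: tile these strips by rectangles of aspect ratio between 1 and 2, and rescale. Since
$$a\asymp1+\int_\eta^{t_0}\mathbf 1_{\{d<t\}}\,t^{-3/2}dt,$$
integration in $t$ gives (2.4).

For (2.5), use $m\lesssim\mu/\tau$ on $\{\mu\ge\tau\eta\}$. The complement consists of intervals of length $O(\tau\eta)$ adjacent to the walls. There $a$ and $m$ are constant, and Poincaré's inequality applies.

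For (2.6), fix $y$ and an interval $J\subset[0,2]$ containing $y$, of length $t=\tau\eta^{3/2}m(y)^{-1/2}\le\tau\eta$. Then $m\asymp m(y)$ on $J$. Also $\int_J\mu\gtrsim\tau m(y)t$. Indeed, if $d(y)\geq2\eta$ then $\mu\asymp m$ on $J$. Otherwise $t\asymp\tau m(y)$ and $\int_J\mu\gtrsim t^2$. Insert these bounds and $a\asymp m^{-1/2}$ into
$$|f(y)|^2\lesssim\Big(\int_J\mu\Big)^{-1}\int_J\mu f^2+t\int_Jf'^2 .\qquad∎$$

### 2.2. The linear estimate

Take $\eta=A\varepsilon^{1/3}$, with $A\geq1$ to be fixed, and define
$$N(\psi)=\|\nabla\psi\|_\infty+\varepsilon^{1/4}\|\nabla^2\psi\|_a .$$

**Proposition 8.** *One can fix $A$ so that the following holds for small $\varepsilon$. Let*
$$\ell(\phi)=\ell_0(\phi)+\sqrt\varepsilon\int G\cdot D\phi+\int f\cdot\nabla^\perp\phi$$
*be a linear functional on $V$ such that*
$$|\ell_0(ap)|\le M\|p\|_*\quad(p\in V),\qquad \|G\|_a+\|G_x\|_a+\varepsilon^{-3/10}\|f\|_a\le M .$$
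*Then $B(\psi,\cdot)=\ell$ has a unique solution $\psi\in V$, and $N(\psi)\lesssim\varepsilon^{-1/4}M$.*

*Proof.* The form $B$ is a compact perturbation of a coercive form on $V$. By the Fredholm alternative, it suffices to prove the estimate for a given solution $\psi\in V$. Until $A$ is fixed, constants are independent of $A$.

*Step 1: the test function.* Extend $\psi$ by zero to $x<0$. Put $q=\psi_x$ and, for $0<h\le L$,
$$q_h=\frac{\psi-\psi(\cdot-h,\cdot)}h=\frac1h\int_0^hq(\cdot-t,\cdot)\,dt .$$
Then $q_h\in V$, $\|q_h\|_*\le\|q\|_*$ and $\|\nabla q_h\|_a\le\|\nabla q\|_a$. Also $q_h\to q$ in $H^1$ as $h\to0$. Introduce the finite quantities
$$X=\|q\|_*,\quad Y=\sqrt\varepsilon\|D\psi\|_a,\quad T=X+Y+\varepsilon^{3/10}\|\nabla q\|_a,\quad R=(MT+M^2)^{1/2} .$$
The identity $2b\cdot(b-b')=|b-b'|^2+|b|^2-|b'|^2$ gives
$$E_h:=\varepsilon\int aD\psi\cdot Dq_h=\frac{\varepsilon h}2\|Dq_h\|_a^2+\frac\varepsilon{2h}\int_{x>L-h}a|D\psi|^2 .$$
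By (2.2), the commutator $C_h=D(aq_h)-aDq_h$ satisfies
$$\sqrt\varepsilon\,\|C_h/a\|_a\lesssim\sqrt\varepsilon\,\eta^{-3/2}X=A^{-3/2}X .$$
Summation by parts gives
$$\int aG\cdot Dq_h=\int_{x<L-h}a\,\frac{G-G(\cdot+h,\cdot)}h\cdot D\psi+\frac1h\int_{x>L-h}aG\cdot D\psi .$$
Since $\sup_x\|G(x,\cdot)\|_a\lesssim M$, this is $O(\varepsilon^{-1/2}M(Y+\sqrt{E_h}))$. Moreover,
$$\Big|\int f\cdot\nabla^\perp(aq_h)\Big|\lesssim\varepsilon^{3/10}M\big(\|\nabla q\|_a+\eta^{-1/2}X\big)\lesssim MT .$$
Thus $|\ell(aq_h)|\le CR^2+E_h/2$. Testing the equation with $aq_h$ yields
$$\tfrac12E_h+Q(q,aq_h)\le C\big(A^{-3/2}XY+R^2\big). \tag{2.7}$$

*Step 2: closing the estimate.* Drop $E_h\geq0$ in (2.7) and let $h\to0$. Lemma 6 gives
$$X^2\lesssim A^{-3}Y^2+R^2. \tag{2.8}$$
For fixed $h$, (2.2) gives $|Q(q,aq_h)|\lesssim X(X+\|\sqrt m\nabla q_h\|_a)$. Apply (2.5) to $\nabla q_h(x,\cdot)$ with $\tau=A^{-1}(h/L)^{2/5}$, and use (2.4):
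$$\|\sqrt m\nabla q_h\|_a\lesssim A^{1/2}\big(h^{-1/5}X+h^{-1/10}\sqrt{E_h}\big). \tag{2.9}$$
Hence (2.7) implies
$$E_h\lesssim Ah^{-1/5}X^2+XY+R^2 .$$
Since $E_L=Y^2/L$, we get $Y^2\lesssim AX^2+R^2$. Insert this in (2.8) and fix $A$ large. We obtain $X+Y\lesssim R$ and $E_h\lesssim h^{-1/5}R^2$. By (2.4) and (2.9),
$$\|\nabla^2q_h\|_a\lesssim\varepsilon^{-1/2}h^{-3/5}R,\qquad \|\nabla q_h\|_a\lesssim\varepsilon^{-1/6}h^{-1/5}R. \tag{2.10}$$
From $q-q_h=h^{-1}\int_0^ht\,\partial_xq_t\,dt$ we deduce $\|\nabla(q-q_h)\|_a\lesssim\varepsilon^{-1/2}h^{2/5}R$. The choice $h=\sqrt\varepsilon$ gives $\|\nabla q\|_a\lesssim\varepsilon^{-3/10}R$. So $T\lesssim R$, and therefore $T+R\lesssim M$. In particular, $\|\nabla^2\psi\|_a\lesssim\varepsilon^{-1/2}M$.

*Step 3: the uniform bound.* By (2.10) and (2.6) with $\tau=(h/L)^{2/5}$,
$$\|\nabla q_h\|_{L^2_xL^\infty_y}\lesssim\varepsilon^{-1/4}h^{-2/5}M .$$
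Let $F_h=h^{-1}\int_{x-h}^x\nabla\psi\,dx'$. Then
$$F_L=\int_0^x\nabla q_L\,dx',\qquad F_h-F_{2h}=\tfrac12\int_{x-h}^x\nabla q_h\,dx' .$$
So $\|F_L\|_\infty\lesssim\varepsilon^{-1/4}M$ and $\|F_h-F_{2h}\|_\infty\lesssim h^{1/10}\varepsilon^{-1/4}M$. Summing over $h=2^{-j}L$ gives $\|\nabla\psi\|_\infty\lesssim\varepsilon^{-1/4}M$. ∎

### 2.3. The first iterate

**Lemma 9.** *The solution $\psi^0\in V$ of $B(\psi^0,\phi)=-\int\mu'''\phi$ satisfies $N(\psi^0)\lesssim\kappa$.*

*Proof.* We solve the inviscid problem and cut its solution off near the walls. Put $g=-\mu'''/m$, so that $\|g\|_1\lesssim\kappa$ and $\|g\|\lesssim\eta^{-1/2}\kappa$. For $\alpha_k=(k+\frac12)\pi/L$, $k\ge0$, consider
$$-f_k''+\alpha_k^2f_k+\frac{\mu''}\mu f_k=g,\qquad f_k\in H^1_0(0,2).$$
By Hardy's inequality, the form $b(f)=\int(f'^2+\mu''f^2/\mu)$ is bounded on $H_0^1$ and satisfies $b(f)\ge\frac12\|f'\|^2-C\|f\|^2$. It is also nonnegative, since $b(f)=\int\mu^2((f/\mu)')^2$ on $C_c^\infty$. Thus $b(f)+\alpha_k^2\|f\|^2\gtrsim\|f'\|^2$, uniformly in $k$. So $f_k$ exists, and $\|\mu''f_k/\mu\|\lesssim\|f_k'\|\lesssim\kappa$.

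On $(0,L)$ we have $1=\sum c_k\sin\alpha_kx$ with $c_k=2/(L\alpha_k)$. Set $q=\sum c_kf_k(y)\sin\alpha_kx$. By (1.4) and Parseval's identity,
$$\sup_y\|\nabla q(\cdot,y)\|_{L^2(0,L)}\lesssim\kappa,\qquad\|q\|_{H^2}\lesssim\eta^{-1/2}\kappa. \tag{2.11}$$
Also $q=0$ on $\Gamma$, $q_x=0$ at $x=L$, and $-\mu\Delta q+\mu''q=\mu g$. Hence $Q(q,\phi)=\int\mu g\phi$ for $\phi\in V$.

Attach to each wall a strip of width $t$, where $t=\varepsilon^{1/3}$ if $\mu$ vanishes at that wall and $t=\varepsilon^{1/2}$ otherwise. In either strip,
$$amt\asymp\varepsilon^{1/2},\qquad a/t\asymp\varepsilon^{-1/2},\qquad\|q(\cdot,y)\|_{L^2(0,L)}\lesssim\kappa t. \tag{2.12}$$
Let $\chi(y)$ vanish near the walls and equal 1 outside the strips, with $|\chi^{(j)}|\lesssim t^{-j}$. Put $\psi^1=\int_0^x\chi q\,dx'\in V$. From (2.11), (2.12) and $a\lesssim\eta^{-1/2}$ we get
$$\sup_y\|\nabla(\chi q)(\cdot,y)\|_{L^2(0,L)}\lesssim\kappa,\qquad\|\nabla^2(\chi q)\|_a\lesssim\varepsilon^{-1/4}\kappa .$$
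Therefore $N(\psi^1)\lesssim\kappa$, and $G=-\sqrt\varepsilon D\psi^1$ satisfies $\|G\|_a+\|G_x\|_a\lesssim\varepsilon^{1/4}\kappa$.

With $r=(1-\chi)q$, we have
$$B(\psi^0-\psi^1,\phi)=\ell_0(\phi)+\sqrt\varepsilon\int G\cdot D\phi,\qquad \ell_0(\phi)=Q(r,\phi)-\int\mu'''\Big(1-\frac\mu m\Big)\phi .$$
Write $Q(r,ap)=\int(\mu\nabla r\cdot\nabla(ap)+(\mu'r)_y\,ap)$. By (2.2), (2.11) and (2.12),
$$|\ell_0(ap)|\lesssim\big\|\sqrt m\,\big(|\nabla r|+|r|+\kappa\mathbf 1_{\{\mu\le2\eta\}}\big)\big\|_a\,\|p\|_*\lesssim\varepsilon^{1/4}\kappa\|p\|_* .$$
Proposition 8 now gives $N(\psi^0-\psi^1)\lesssim\kappa$. ∎

### 2.4. The nonlinear problem

Let $\mathcal B(\psi,\tilde\psi)$ be the solution given by Proposition 8 for $f=-\nabla^\perp\psi\cdot\nabla\nabla^\perp\tilde\psi$, $G=0$ and $\ell_0=0$. Since $\frac14+\frac3{10}+\frac14=\frac45$,
$$N(\mathcal B(\psi,\tilde\psi))\lesssim\varepsilon^{-4/5}\|\nabla\psi\|_\infty N(\tilde\psi). \tag{2.13}$$
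Equation (2.1) reads $\psi=\varepsilon\psi^0+\mathcal B(\psi,\psi)$. As $\varepsilon^{1/5}\kappa\to0$, the contraction principle gives a solution with $N(\psi)\lesssim\varepsilon\kappa$.

Let $\tilde\psi\in V$ be any solution with $\|\nabla\tilde\psi\|_\infty\le c\varepsilon^{4/5}$. The difference $\zeta=\tilde\psi-\psi$ satisfies $\zeta=\mathcal B(\tilde\psi,\zeta)+\mathcal B(\zeta,\psi)$. By (2.13), $N(\zeta)\le C(c+\varepsilon^{1/5}\kappa)N(\zeta)$. So $\zeta=0$ if $c$ and $\varepsilon$ are small. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

Constants now depend on $\mu$ and $L$. With $u=U+\nabla^\perp\psi$, the vorticity equation is
$$
\mu\Delta\psi_x-\mu''\psi_x-\varepsilon\Delta^2\psi=\varepsilon\mu'''-\mathcal N(\psi,\psi),\qquad \mathcal N(\psi,\tilde\psi)=\psi_y\Delta\tilde\psi_x-\psi_x\Delta\tilde\psi_y. \tag{3.1}
$$
On a mode $\varphi(y)e^{i\alpha x}$, the linear problem is the Orr–Sommerfeld equation
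$$i\alpha(\mu w-\mu''\varphi)-\varepsilon(w''-\alpha^2w)=f,\qquad w=\varphi''-\alpha^2\varphi. \tag{3.2}$$
With $\tilde y=y(2-y)$, put
$$|\varphi|_{\rm I}=|\alpha|\|\varphi'\|_\infty+\alpha^2\|\varphi\|_\infty,\qquad|\varphi|_{\rm II}=|\alpha|\|w\|+\|\tilde yw'\| .$$

### 3.1. High frequencies

**Proposition 10.** *There is $\alpha_0\geq1$, independent of $\varepsilon$, with the following property. For small $\varepsilon$ and all $|\alpha|\ge\alpha_0$, there is a linear map $f\mapsto\varphi$ from $L^2(0,2)$ to $H^4\cap H^2_0(0,2)$ that solves (3.2) and satisfies*
$$|\varphi|_{\rm I}\lesssim\Lambda\varepsilon^{-1/4}\|f\|,\qquad|\varphi|_{\rm II}\lesssim\Lambda\varepsilon^{-2/3}\|f\|. \tag{3.3}$$
*For $f=\mu'''$ one has $|\varphi|_{\rm I}\lesssim|\alpha|\Lambda$, and $|\varphi|_{\rm I}\lesssim|\alpha|$ if (1.3) holds.*

*Proof.* We treat $\alpha>0$ and define the map for $-\alpha$ by conjugation.

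*Step 1: the range $\varepsilon\alpha^2\ge B_0$, for a large constant $B_0$.* Test (3.2) with $\bar\varphi$ and take real parts. By (1.4),
$$\varepsilon\|w\|^2\le C\alpha\|\varphi'\|\|\varphi\|+\|f\|\|\varphi\|\le\alpha^{-2}\big(C\|w\|^2+\|f\|\|w\|\big).$$
For large $B_0$ the problem is therefore coercive on $H_0^2$. Lax–Milgram gives a solution with $\|w\|\lesssim(\varepsilon\alpha^2)^{-1}\|f\|$. Hence
$$|\varphi|_{\rm I}\lesssim\alpha^{1/2}\|w\|\lesssim\varepsilon^{-1/4}\|f\|\lesssim\alpha\|f\| .$$
Testing with $\tilde y^2\bar w$ and taking real parts gives $\varepsilon\|\tilde yw'\|^2\lesssim\|f\|^2$, so $|\varphi|_{\rm II}\lesssim\varepsilon^{-1/2}\|f\|$. This proves all the claims in this range.

From now on $\varepsilon\alpha^2\le B_0$. Put $\nu=\varepsilon/\alpha$, $\delta=\nu^{1/3}$ and $\rho=(\mu^2+\delta^2)^{1/2}$. Then
$$\varepsilon^{1/2}\lesssim\delta\le\varepsilon^{1/3},\quad\alpha\delta\lesssim1,\quad\int\rho^{-1}\lesssim\Lambda,\quad\int\rho^{-2}\lesssim\delta^{-1},\quad\int\rho^{-3}\lesssim\delta^{-2}.$$
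Let $\mathcal A=-\nu(\partial_y^2-\alpha^2)+i\mu$. Write $\mathcal A^{-1}$ and $\mathcal G$ for the Dirichlet inverses of $\mathcal A$ and $\partial_y^2-\alpha^2$. With $g=f/\alpha$, we must solve
$$\mathcal Aw-i\mu''\mathcal Gw=g \tag{3.4}$$
with $(\mathcal Gw)'=0$ at both walls.

*Step 2: weighted bounds for $w=\mathcal A^{-1}g$.* Testing with $\bar w$ and with $\mu\bar w$ gives
$$\nu\|w'\|^2\le\Big|\int g\bar w\Big|,\qquad\|\mu w\|^2\lesssim\|g\|^2+\nu\|w'\|\|w\|. \tag{3.5}$$
Since $|\{|\mu|<s\}|\lesssim s$, we have $\|w\|^2\lesssim s\|w\|\|w'\|+s^{-2}\|\mu w\|^2$ for all $s>0$. Hence $\|w\|^2\lesssim\|w'\|\|\mu w\|$. The numbers $x_1=\delta\|w\|$, $x_2=\delta^2\|w'\|$ and $x_3=\|\mu w\|$ thus satisfy
$$x_2^2\le x_1\|g\|,\qquad x_3^2\lesssim\|g\|^2+x_1x_2,\qquad x_1^2\lesssim x_2x_3 .$$
It follows that all three are $O(\|g\|)$.

So $\rho\mathcal A^{-1}$ is uniformly bounded on $L^2$. The same holds for its transpose $\mathcal A^{-1}\rho$ and, by the three-lines theorem, for $\rho^{1/2}\mathcal A^{-1}\rho^{1/2}$. With Cauchy–Schwarz we obtain
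$$\delta^{1/2}\|w\|_1+\delta\|w\|+\delta^2\|w'\|\lesssim\|g\|,\qquad\|w\|\lesssim\|g/\rho\|,\qquad\|w\|_1\lesssim\Lambda\|g\|_\infty. \tag{3.6}$$
Testing with $\bar w/\rho$ and using $\nu\le\rho^3$ also gives
$$\nu\|\rho^{-1/2}w'\|^2+\|w\|^2\lesssim\|g/\rho\|^2\lesssim\delta^{-1}\|g\|_\infty^2. \tag{3.7}$$

*Step 3: a bound without the logarithm.* Let $\|g\|_{(\alpha)}=\|g'\|+\alpha\|g\|$, so that $\|g\|_\infty\lesssim\alpha^{-1/2}\|g\|_{(\alpha)}$. We claim that for large $\alpha$,
$$\Big|\int h\,\mathcal A^{-1}g\Big|\lesssim\alpha^{-1}\|g\|_{(\alpha)}\|h\|_{(\alpha)}\qquad(g\in H^1,\ h\in H^1_0). \tag{3.8}$$
Normalize both norms to 1. Let $w=\mathcal A^{-1}g$ and $k=\mu/\rho^2$, so that $|k|\le\rho^{-1}$ and $|k'|\lesssim\rho^{-2}$. Testing with $hk$ gives
$$i\int wh=\int ghk+\int\big(i\delta^2\rho^{-2}-\nu\alpha^2k\big)wh-\nu\int w'(hk)' .$$
By (3.7) and $\alpha\delta\lesssim1$, the last two terms are bounded by
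$$C\|g\|_\infty\big(\|h\|_\infty+\delta^{1/2}\|h'\|\big)\lesssim\alpha^{-1}.$$

It remains to bound $\int ghk$. The region at distance at least $1/\alpha$ from $Z$ contributes $O(\alpha\|g\|\|h\|)=O(\alpha^{-1})$. On the $1/\alpha$-neighbourhood $I$ of $z\in Z$ we have
$$|gh(y)-gh(z)|\lesssim\alpha^{-1/2}|y-z|^{1/2},$$
so replacing $gh$ by $gh(z)$ costs $O(\alpha^{-1})$. If $z$ is a wall, then $gh(z)=0$. If $z$ is interior, then $|gh(z)|\lesssim\alpha^{-1}$ and $k=(\log\rho)'/\mu'(z)+O(1)$ on $I$. The values of $\rho$ at the two ends of $I$ are comparable, so $\int_Ik=O(1)$. This proves (3.8).

*Step 4: the slip problem.* We have
$$\|\mathcal Gw\|_{(\alpha)}\lesssim\sup\Big\{\Big|\int wh\Big|:h\in H_0^1,\ \|h\|_{(\alpha)}\le1\Big\}\lesssim\|w\|_1 .$$
By (3.8), the map $\varphi\mapsto\mathcal G\mathcal A^{-1}(i\mu''\varphi)$ has norm $O(1/\alpha)$ on $(H^1_0,\|\cdot\|_{(\alpha)})$. For $\alpha\ge\alpha_0$ large, we can therefore solve $\varphi=\mathcal G\mathcal A^{-1}(g+i\mu''\varphi)$. By (3.6) and (3.8),
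$$\|\varphi\|_{(\alpha)}\lesssim\min\big(\delta^{-1/2}\|g\|,\ \|g\|_{H^1}\big).$$
Then $w_s=\mathcal A^{-1}g+\mathcal A^{-1}(i\mu''\varphi)$ solves (3.4). We call it the slip solution. Apply (3.5) and (3.6), estimating the datum $i\mu''\varphi$ in $L^\infty$. This gives
$$\delta^{1/2}\|w_s\|_1+\delta\|w_s\|+\delta^2\|w_s'\|\lesssim\Lambda\|g\|. \tag{3.9}$$
For $g=\mu'''/\alpha$ we have $\|\varphi\|_{H^1}\lesssim1$, so $\|w_s\|_1\lesssim\Lambda$. If (1.3) holds, then Hardy's inequality at the walls gives
$$\|w_s\|_1\lesssim\|(g+i\mu''\varphi)/\rho\|\lesssim1 .$$

*Step 5: wall correctors.* We define a profile $h$ at $y=0$. The wall $y=2$ is symmetric.

If $\mu(0)\ne0$, let $t=\nu^{1/2}$ and $h=\lambda e^{-\lambda y}$, where $\lambda^2=\alpha^2+i\mu(0)/\nu$ and $\operatorname{Re}\lambda>0$. Since $\nu\alpha^2\lesssim\delta$, we have $\operatorname{Re}\lambda\asymp|\lambda|\asymp1/t$ and $\alpha/\lambda\to0$. Here $\mathcal Ah=i(\mu-\mu(0))h$.

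If $\mu(0)=0$, let $t=(\nu/|\mu'(0)|)^{1/3}$ and $\beta=\alpha t\lesssim1$. The function $H(s)=\operatorname{Ai}(e^{i\pi/6}(s-i\beta^2))$ satisfies
$$H''-\beta^2H=isH,\qquad |H|+|H'|\lesssim e^{-s}\quad(s\ge0).$$
We claim that $J(\beta)=\int_0^\infty e^{-\beta s}H\,ds$ does not vanish. First, $J(0)=e^{-i\pi/6}/3$. Suppose $J(\beta)=0$ for some $\beta>0$. Then
$$\Phi(s)=-\frac1{2\beta}\int_0^\infty e^{-\beta|s-s'|}H(s')\,ds'$$
decays exponentially and satisfies $\Phi''-\beta^2\Phi=H$ and $\Phi(0)=\Phi'(0)=0$. Test the equation for $H$ with $\bar\Phi$ and take imaginary parts. This gives $\int_0^\infty s(|\Phi'|^2+\beta^2|\Phi|^2)\,ds=0$, a contradiction.

By continuity, $|J(\beta)|\gtrsim1$ in our range of $\beta$. Set $h=H(y/t)/(tJ(\beta))$ if $\mu'(0)>0$, and take the complex conjugate if $\mu'(0)<0$. Here $\mathcal Ah=i(\mu-\mu'(0)y)h$.

In both cases $\delta^{3/2}\lesssim t\lesssim\delta$ and
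$$|h|+t|h'|\lesssim t^{-1}e^{-cy/t},\qquad\int_0^2he^{-\alpha y}dy=1+o(1),$$
where $o(1)\to0$ as $\varepsilon\to0$, uniformly in $\alpha$. Also $\|\mathcal Ah\|\lesssim\delta^{3/4}$ and $\|\mathcal Gh\|_\infty\le\int y|h|\lesssim t$.

Subtract from $h$ the slip solution with datum $\mathcal Ah-i\mu''\mathcal Gh$. The result $w_0$ solves (3.4) with $g=0$. By (3.9),
$$\|w_0-h\|_1\lesssim\Lambda\delta^{1/4},\qquad\|w_0\|_1\lesssim1,\qquad\|w_0\|\lesssim\delta^{-3/4},\qquad\|\tilde yw_0'\|\lesssim\delta^{-3/2}.$$
Let $w_2$ be the analogous solution for the wall $y=2$. The formulas
$$(\mathcal Gw)'(0)=-\int_0^2w\,\frac{\sinh\alpha(2-y)}{\sinh2\alpha}\,dy,\qquad(\mathcal Gw)'(2)=\int_0^2w\,\frac{\sinh\alpha y}{\sinh2\alpha}\,dy$$
show that the matrix of wall derivatives of $\mathcal Gw_0$ and $\mathcal Gw_2$ is $\operatorname{diag}(-1,1)+O(e^{-\alpha})+o(1)$. Its inverse is uniformly bounded for large $\alpha_0$ and small $\varepsilon$.

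So there are $c_0,c_2=O(\|w_s\|_1)$, linear in $g$, such that $w=w_s+c_0w_0+c_2w_2$ solves (3.4) and $\varphi=\mathcal Gw\in H_0^2$. By (1.4) and (3.9),
$$|\varphi|_{\rm I}\lesssim\alpha\|w_s\|_1\lesssim\Lambda\delta^{-1/2}\|f\|,\qquad|\varphi|_{\rm II}\lesssim\Lambda\big(\delta^{-5/4}+\alpha^{-1}\delta^{-2}\big)\|f\| .$$
Since $\delta\gtrsim\varepsilon^{1/2}$ and $\alpha\delta^2\ge\varepsilon^{2/3}$, (3.3) follows. The claims for $f=\mu'''$ follow from the bounds on $\|w_s\|_1$ in Step 4. ∎

### 3.2. Removing the low frequencies

We work with real $2L$-periodic functions of $x$, so that $\alpha\in(\pi/L)\mathbb Z$. The finitely many exponentials $e^{i\alpha x}$ with $|\alpha|<\alpha_0$ are linearly independent on $(L,2L)$. Hence there are functions $\vartheta_\alpha\in C_c^\infty(L,2L)$, $|\alpha|<\alpha_0$, such that
$$\widehat{\vartheta_\alpha}(\alpha')=\mathbf 1_{\{\alpha=\alpha'\}}\quad(|\alpha'|<\alpha_0),\qquad\vartheta_{-\alpha}=\overline{\vartheta_\alpha}.$$
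For $f=\sum f_\alpha(y)e^{i\alpha x}$ define
$$\Pi f=f-\sum_{|\alpha|<\alpha_0}f_\alpha(y)\vartheta_\alpha(x),\qquad\|f\|_{\mathcal F}=\sum_\alpha\|f_\alpha\| .$$
The operator $\Pi$ is independent of $\varepsilon$ and bounded in this norm. The function $\Pi f$ has no modes with $|\alpha|<\alpha_0$, and $\Pi f=f$ in $\Omega$.

Let $\mathcal S$ act on each mode by Proposition 10. We solve
$$\psi=\psi^0-\mathcal S\Pi\mathcal N(\psi,\psi),\qquad\psi^0=\varepsilon\mathcal S\Pi\mu''', \tag{3.10}$$
among real functions $\psi=\sum_{|\alpha|\ge\alpha_0}\varphi_\alpha e^{i\alpha x}$ with $\varphi_\alpha\in H_0^2$. Let $|\psi|_{\rm I}$ and $|\psi|_{\rm II}$ be the sums of the corresponding norms of the modes. Since $|\varphi_\alpha|\lesssim\tilde y\|\varphi_\alpha'\|_\infty$,
$$\|\mathcal N(\psi,\tilde\psi)\|_{\mathcal F}\lesssim|\psi|_{\rm I}\,|\tilde\psi|_{\rm II}.$$

Use the norm $|\psi|_{\rm I}+\varepsilon^{5/12}|\psi|_{\rm II}$. By (3.3), $\psi^0$ has size $O(\Lambda\varepsilon^{3/4})$ and the bilinear map in (3.10) has norm $O(\Lambda\varepsilon^{-2/3})$. The product of these bounds tends to zero. The contraction principle therefore gives a solution with $|\psi|_{\rm II}\lesssim\Lambda\varepsilon^{1/3}$. By (1.4), this is the stated $H^1$ bound.

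Applying (3.3) once more, we get
$$|\psi|_{\rm I}\le|\psi^0|_{\rm I}+C\Lambda^2\varepsilon^{1/12}|\psi|_{\rm I}.$$
Now $\Pi\mu'''=(1-\vartheta_0(x))\mu'''(y)$, and the Fourier coefficients of $\vartheta_0$ decay rapidly. The last part of Proposition 10 gives $|\psi^0|_{\rm I}\lesssim\varepsilon\Lambda$, or $|\psi^0|_{\rm I}\lesssim\varepsilon$ under (1.3). The same bounds then hold for $|\psi|_{\rm I}$, and hence for $\|\nabla\psi\|_\infty$.

Since $\Pi f=f$ in $\Omega$, the function $\psi$ solves (3.1) there in the sense of distributions. Also $\nabla\psi=0$ on the walls. As $\Omega$ is simply connected, $u=U+\nabla^\perp\psi$ solves (1.1) for some pressure. ∎

## 4. Proofs of Theorem 3 and Corollary 5

**Proof of Theorem 3.** Let $u=U+\nabla^\perp\psi$ be any solution of (1.1), and put $e=\|\nabla\psi\|_\infty$. The function $\psi$ is constant on each wall, and we normalize it to vanish on one of them. Identity (2.1) holds for every $\phi\in C_c^3(\Omega)$. For such $\phi$,
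$$Q(\psi_x,\phi)=-\int\nabla\psi\cdot\nabla(\mu\phi_x)-\int\mu''\psi\phi_x .$$
Integrating the viscous and nonlinear terms by parts once, we obtain
$$\varepsilon\Big|\int\mu'''\phi\Big|\lesssim e\|\nabla(\mu\phi_x)\|_1+\|\mu''\psi\phi_x\|_1+\varepsilon e\|\nabla^3\phi\|_1+e^2\|\nabla^2\phi\|_1. \tag{4.1}$$
A fixed $\phi$ with $\int\mu'''\phi\ne0$ gives $\varepsilon\lesssim e+e^2$. This proves the first claim.

Now let $z$ be as in the second claim. If $z$ is a wall, normalize $\psi$ to vanish there. In both cases $|\mu''\psi|\lesssim e|y-z|$.

Fix $r>0$ so that $|\mu|\asymp|y-z|$ and $\mu'''\neq0$ for $|y-z|\le r$. Put $\delta=\varepsilon^{1/3}$. Choose a cutoff $\chi(y)\ge0$ supported on one side of $z$, within $\{\delta\le|y-z|\le r\}$, and equal to 1 on that side for $2\delta\le|y-z|\le r/2$. We can arrange that $\int|\chi'|\lesssim1$ and $|\chi^{(j)}|\lesssim|y-z|^{-j}$. Fix a nonzero $\xi\in C_c^\infty(0,L)$ with $\xi\ge0$, and take
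$$\phi=\xi(x)\chi(y)/\mu(y).$$
Then $|\int\mu'''\phi|\gtrsim\Lambda$. The first two terms on the right of (4.1) are $O(e)$. Also $\|\nabla^j\phi\|_1\lesssim\delta^{-j}$ for $j=2,3$. Therefore
$$\varepsilon\Lambda\lesssim e+\varepsilon^{-2/3}e^2 .$$
If $e\le\varepsilon^{2/3}$, this gives $e\gtrsim\varepsilon\Lambda$. If $e>\varepsilon^{2/3}$, the same conclusion is immediate. ∎

**Proof of Corollary 5.** Approximate $\mu$ uniformly by piecewise linear functions that have the same wall values and are nonzero at all interior vertices. Rounding the corners gives smooth nondegenerate profiles $\mu_j\to\mu$ with the same wall values.

By Theorem 2 there are $\varepsilon_j\downarrow0$ such that, for $\varepsilon\le\varepsilon_j$, (1.1) has a solution within $1/j$ of $(\mu_j,0)$ in $L^\infty$. Let $u^\varepsilon$ be this solution for $\varepsilon_{j+1}<\varepsilon\le\varepsilon_j$. Then $u^\varepsilon\to U$ uniformly. ∎
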